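\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ldimM}{\underline{\dim}_{M}}
\newcommand{\udimM}{\overline{\dim}_{M}}
\newcommand{\dimP}{\dim_{P}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Measures with progression-free spectrum]{Measures of dimension less than one with progression-free spectrum, and the linear equations forced by singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a non-zero real measure on the circle whose Fourier spectrum contains no three-term arithmetic progression, although the measure is carried by a set of packing dimension less than one. Its Fourier coefficients have power decay. The construction determines which translation-invariant linear systems have a non-trivial solution in the spectrum of every singular measure: they are exactly the systems having a non-trivial solution among the vertices of a square. Any finite family of the remaining systems is avoided by one measure of dimension less than one. The proof approximates a product density by a function with spectrum near the discrete cube and then restricts that spectrum to a random linear code. In the opposite direction, we show that a non-zero complex measure with progression-free spectrum has packing dimension at least $1/2$. For positive measures we raise the threshold in a theorem of Ayoush from $1/3$ to $1/2$.
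\end{abstract}

\maketitle

\section{Introduction}
A classical form of the uncertainty principle says that the spectrum of a singular measure has some additive structure. By Rudin's work on $\Lambda(p)$ sets \citep{Rudin}, it contains four distinct integers with $x+y=z+w$. The spectrum of a Riesz product also contains many three-term arithmetic progressions. By a theorem of Host and Parreau \citep{HP}, so does the spectrum of every measure whose Fourier coefficients do not tend to zero. More recently, arithmetic restrictions on the spectrum have been shown to bound the dimension of a measure from below \citep{ASW,Ayoush}. In particular, Ayoush \citep{Ayoush} proved that if a positive measure has lower local dimension less than $1/3$ at some point, then its spectrum contains a non-constant three-term progression which is not centred at zero.

These results leave open a basic qualitative question. Does the spectrum of every non-zero measure of dimension less than one contain a three-term progression? More generally, which linear equations must have solutions in such a spectrum? In this paper we answer both questions for real and for complex measures. The first answer is negative, and the only equations forced by a drop of dimension are those already accounted for by Rudin's parallelograms. The corresponding questions for positive measures are not settled here.

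We write $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$. For a finite complex Borel measure $\mu$ on $\T$ put
\begin{equation*}
 \widehat\mu(n)=\int_\T e(-nt)\,d\mu(t),
 \qquad
 \spec\mu=\{n\in\Z:\widehat\mu(n)\ne0\}.
\end{equation*}
The same notation is used for integrable functions on $\T^d$. The lower and upper Minkowski dimensions are denoted by $\ldimM$ and $\udimM$. The packing dimension $\dimP E$ is the infimum of $\sup_j\udimM E_j$ over all countable covers $(E_j)$ of $E$, and we put
\begin{equation*}
 \dimP\mu=\inf\{\dimP E:E\text{ is Borel and }|\mu|(\T\setminus E)=0\}.
\end{equation*}
Packing dimension dominates Hausdorff dimension \citep{Mattila}. Thus a measure with $\dimP\mu<1$ is singular and is carried by a set of Hausdorff dimension less than one.

Let $r\ge4$ be an integer and let $X\subset\Z^d$ be finite. An \emph{$r$-relation} on $X$ is a family of integers $(a_z)_{z\in X}$ such that
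\begin{equation*}
 \sum_{z\in X}a_z=0,
 \qquad \sum_{z\in X}a_zz=0,
 \qquad \sum_{z\in X}|a_z|\le r.
\end{equation*}
A map $\varphi:X\to\{0,1\}$ is \emph{admissible} if $\sum_za_z\varphi(z)=0$ for every $r$-relation on $X$. We call a set $\Lambda\subset\Z^d$ \emph{$r$-cubical} if, for every $X\subset\Lambda$ with $\#X\le r$, the admissible maps separate the points of $X$. In other words, each small subset of $\Lambda$ can be mapped injectively into a discrete cube so that all its short relations are preserved. The property passes to subsets. Our main result reads as follows.

\begin{thm}[Main theorem]\label{thm:main}
For every $r\ge4$ there are $\varepsilon>0$ and a non-zero real measure $\mu$ on $\T$ such that $\spec\mu$ is $r$-cubical,
\begin{equation*}
 \dimP\mu\le1-\varepsilon,
 \qquad\text{and}\qquad
 \widehat\mu(n)=O(|n|^{-\varepsilon}).
\end{equation*}
\end{thm}

The cube $\{0,1\}^d$ underlies the progression-free sets of Erd\H os and Tur\'an \citep{ET}, but it cannot be used directly. It lies in a half-space, where the theorem of F.~and M.~Riesz prevents the formation of singular measures. We therefore allow a small proportion of the coordinates to take other values. The main step shows that a suitable positive product density $P^{\otimes d}$ agrees with a function having spectrum in this thickened cube, up to two errors. One error is small in $L^1$. The other has $L^2$ norm exponentially smaller than the entropy of $P$ would suggest. Averaging over a random finite subgroup removes the second error while the density remains concentrated on a small set. The same averaging destroys the unwanted relations introduced by the thickening.

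The tools are classical. We use an analytic family of powers together with a Carleman-type formula on a strip; compare \citep{Hirschman,Aizenberg}. The subgroup is chosen as in the Gilbert--Varshamov bound \citep{Varshamov}, and its size is suggested by Wyner's soft covering lemma \citep{Wyner}. Thickening a progression-free set and then sampling it at random is also the scheme of Green and Wolf \citep{GW}.

The first consequence concerns progressions.

\begin{cor}[Progression-free spectrum]\label{cor:ap}
There is a non-zero real measure $\mu$ on $\T$ with $\dimP\mu<1$ and with power Fourier decay such that $x,y,z\in\spec\mu$ and $x+z=2y$ imply $x=y=z$.
\end{cor}

Now let $\mathbf M$ be an integer matrix with $k$ columns and with all row sums equal to zero, so that the system $\mathbf Mx=0$ is translation invariant. A set $I\subset\{1,\ldots,k\}$ is \emph{balanced} if the columns indexed by $I$ add up to zero. Following Ruzsa \citep{Ruzsa}, we call a solution $x=(x_1,\ldots,x_k)$ \emph{trivial} if each of its level sets $\{i:x_i=n\}$ is balanced.

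\begin{cor}[Classification of forced systems]\label{cor:class}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The spectrum of every complex measure which is not absolutely continuous contains a non-trivial solution of $\mathbf Mx=0$.
\item[(ii)] The spectrum of every non-zero real measure with $\dimP\mu<1$ contains a non-trivial solution of $\mathbf Mx=0$.
\item[(iii)] There are two balanced sets whose intersection is not balanced.
\end{enumerate}
Moreover, for every finite family of systems which fail {\rm(iii)} there is one measure which violates {\rm(ii)} for all of them.
\end{cor}

Condition (iii) says that the system has a non-trivial solution in the square $\{0,1\}^2$. It holds for $x+y=z+w$. It fails for each of the equations
\begin{equation*}
 x_1+\cdots+x_m=my,
 \qquad x+3y=2z+2w,
 \qquad x+2y=z+2w.
\end{equation*}

Section \ref{sec:lower} contains two estimates in the opposite direction, which do not depend on the construction. The first shows that a non-zero complex measure with progression-free spectrum satisfies $\dimP\mu\ge1/2$. Hence the infimum of the packing dimensions of such measures belongs to $[1/2,1)$. The second replaces $1/3$ by $1/2$ in the theorem of Ayoush.

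\section{Thickened cubes in \texorpdfstring{$\Z^d$}{the lattice}}\label{sec:cubes}
Define a weight on $\Z$ by
\begin{equation*}
 w(0)=w(1)=1,
 \qquad w(k)=3|k|^{1/2}\quad(k\notin\{0,1\}).
\end{equation*}
For $\delta>0$ and $d\ge1$ put
\begin{equation*}
 U_d=\Bigl\{x\in\Z^d:\prod_{i=1}^dw(x_i)\le e^{2\delta d}\Bigr\}.
\end{equation*}
This set contains $\{0,1\}^d$. A point of $U_d$ has at most $2\delta d$ coordinates outside $\{0,1\}$, and all its coordinates have modulus at most $e^{4\delta d}$. For fixed $r$, let
\begin{equation*}
 \Delta_d=\bigl\{x-y:x,y\in U_d,\ \#\{i:x_i\ne y_i\}\le2r\delta d\bigr\}.
\end{equation*}

\begin{lem}[Codes in a thickened cube]\label{lem:code}
Let $r\ge4$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is a subgroup of $\Z^d$ with $\Gamma\cap\Delta_d=\{0\}$, then $U_d\cap\Gamma$ is $r$-cubical.
\item[(b)] For every $b>0$ and all sufficiently small $\delta>0$, we have $\#\Delta_d\le e^{bd}$ for every $d\ge1$.
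\end{enumerate}
\end{lem}

\begin{proof}
Let $X\subset U_d\cap\Gamma$ have at most $r$ elements. Call an index $i$ good if $x_i\in\{0,1\}$ for every $x\in X$. At most $2r\delta d$ indices are not good, and for good $i$ the map $x\mapsto x_i$ is admissible. If $x,y\in X$ agree at all good indices, then $x-y\in\Gamma\cap\Delta_d$, so that $x=y$. This proves (a).

Put $C_0=\sum_kw(k)^{-3}<\infty$ and $\gamma=2r\delta$, and assume that $\gamma<1$. Fix $J\subset\{1,\ldots,d\}$. Since $w\ge1$, every $x\in U_d$ satisfies $\prod_{i\in J}w(x_i)^{-3}\ge e^{-6\delta d}$. Hence the points of $U_d$ have at most $e^{6\delta d}C_0^{\#J}$ different restrictions to $J$. An element $x-y$ of $\Delta_d$ is determined by its support $J$ and by the restrictions of $x$ and $y$ to $J$. Therefore
\begin{equation*}
 \#\Delta_d
 \le e^{12\delta d}\sum_{j\le\gamma d}\binom djC_0^{2j}
 \le\bigl(e^{12\delta}\gamma^{-\gamma}(1+\gamma C_0^2)\bigr)^d,
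\end{equation*}
where we used $1\le\gamma^{j-\gamma d}$ for $j\le\gamma d$. The expression in the outer parentheses tends to $1$ as $\delta\to0$.
\end{proof}

A positive function has symmetric spectrum, but a complex power of it need not. The next lemma stores the argument of an analytic polynomial in a small perturbation of its modulus.

\begin{lem}[A density with an almost analytic power]\label{lem:phase}
There is an absolute constant $D_0>0$ with the following property. For every $\delta>0$ there are a Borel function $P:\T\to[1/10,10]$ and a compact interval $I\subset\mathbb R$ of positive length such that
\begin{equation*}
 \int_\T P=1,
 \qquad \int_\T P\log P\ge D_0,
\end{equation*}
and
\begin{equation}\label{eq:weighted}
 \sum_{k\in\Z}w(k)\bigl|\widehat{P^{1/2+it}}(k)\bigr|^2\le e^{\delta}
 \qquad(t\in I).
\end{equation}
\end{lem}

\begin{proof}
Put
\begin{equation*}
 g(\theta)=\frac{2+e(\theta)}{\sqrt5},
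 \qquad u=\log|g|^2,
 \qquad \alpha=\arg g\in(-\pi/2,\pi/2).
\end{equation*}
The function $|g|^2$ is non-constant, has integral one, and takes values in $[1/5,9/5]$. Thus $D_0=\frac12\int|g|^2\log|g|^2$ is positive. For $\tau\ge1$ define
\begin{equation*}
 \rho_\tau=\frac{2\pi}\tau\Bigl\{\frac{\alpha-\tau u}{2\pi}\Bigr\},
 \qquad Z_\tau=\int_\T|g|^2e^{\rho_\tau},
 \qquad P_\tau=Z_\tau^{-1}|g|^2e^{\rho_\tau},
\end{equation*}
where braces denote the fractional part. Since $0\le\rho_\tau<2\pi/\tau$, we have $Z_\tau\to1$ and $P_\tau\to|g|^2$ uniformly as $\tau\to\infty$. Moreover, $\tau(u+\rho_\tau)\equiv\alpha\pmod{2\pi}$, and so
\begin{equation}\label{eq:power}
 P_\tau^{1/2+i\tau}=Z_\tau^{-1/2-i\tau}e^{\rho_\tau/2}g.
\end{equation}

We claim that the total variation of $\rho_\tau$ is bounded independently of $\tau$. The derivative
\begin{equation*}
 (\alpha-\tau u)'(\theta)
 =2\pi\,\frac{1+2\cos2\pi\theta+4\tau\sin2\pi\theta}{|2+e(\theta)|^2}
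\end{equation*}
is $O(\tau)$ and has at most two zeros. If $v$ is continuous and monotone on an arc and has variation $V$ there, then $\{v\}$ has variation at most $2V+1$. The claim follows.

Consequently the $k$-th Fourier coefficient of the function in \eqref{eq:power} is $O(1/|k|)$, uniformly in $\tau$. Its modulus tends to $|\widehat g(k)|$. Since $\sum_{k\ne0}w(k)k^{-2}<\infty$, dominated convergence gives
\begin{equation*}
 \sum_kw(k)\bigl|\widehat{P_\tau^{1/2+i\tau}}(k)\bigr|^2
 \longrightarrow\sum_kw(k)|\widehat g(k)|^2=1.
\end{equation*}
Fix $\tau$ so large that the sum on the left is less than $e^\delta$, that $P=P_\tau$ takes values in $[1/10,10]$, and that $\int P\log P\ge D_0$. The functions $P^{1/2+it}$ depend continuously on $t$ in the uniform norm, and their variations are bounded for $|t-\tau|\le1$. By dominated convergence again, the sum in \eqref{eq:weighted} is continuous at $t=\tau$. A short interval $I$ around $\tau$ has the required property.
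\end{proof}

\section{The construction}\label{sec:construction}
Fix $r\ge4$. By Lemma \ref{lem:code} we may choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
 \delta\le D_0/16,
 \qquad \#\Delta_d\le e^{D_0d/4}\quad(d\ge1).
\end{equation}
Let $P$ and $I$ be supplied by Lemma \ref{lem:phase}, and put
\begin{equation*}
 D=\int_\T P\log P,
 \qquad F(\theta)=\prod_{i=1}^dP(\theta_i)\quad(\theta\in\T^d).
\end{equation*}
The function $b\mapsto\log\int P^b$ vanishes at $b=1$ and has derivative $D$ there. Its second derivative is the variance of $\log P$ with respect to a probability measure, and hence is at most $(\log10)^2<6$. Therefore
\begin{equation}\label{eq:taylor}
 \int_\T P^{1+s}\le\exp(Ds+3s^2)
 \qquad(s\in\mathbb R).
\end{equation}

Most of the mass of $F$ lies where $F=e^{(D+o(1))d}$, and that part of $F$ has $L^2$ norm $e^{(D/2+o(1))d}$. The following lemma improves this exponent once the frequencies in $U_d$ are discounted.

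\begin{lem}[Three-term decomposition]\label{lem:decomp}
There is $\eta\in(0,1)$, with $\eta\le D/2$, such that for every $d\ge1$ we can write $F=A+S+R$ in $L^2(\T^d)$, where
\begin{equation*}
 \spec A\subset U_d,
 \qquad \spec S\cap U_d=\emptyset,
\end{equation*}
\begin{equation*}
 \|S\|_2\le e^{(D/2-\eta)d},
 \qquad \|R\|_1\le e^{-\eta d}.
\end{equation*}
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\T^d)$ onto the functions with spectrum in $U_d$. For every real $t$ we have $\|F^{1/2+it}\|_2=1$. For $t\in I$, the definition of $U_d$ and \eqref{eq:weighted} give
\begin{equation}\label{eq:tail}
 \|(1-\Pi)F^{1/2+it}\|_2^2
 \le e^{-2\delta d}\Bigl(\sum_kw(k)\bigl|\widehat{P^{1/2+it}}(k)\bigr|^2\Bigr)^d
 \le e^{-\delta d}.
\end{equation}

For $0<s\le1/2$ consider the strip
\begin{equation*}
 \Sigma=\{z\in\mathbb C:1/2<\operatorname{Re}z<1+s\}
\end{equation*}
of width $\ell=1/2+s$, and let $\omega$ be its harmonic measure at the point $1$. By the Poisson formula for a strip \citep{Widder}, the density of $\omega$ at $1/2+it$ is
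\begin{equation*}
 \frac1{2\ell}\,\frac{\sin(\pi s/\ell)}{\cosh(\pi t/\ell)+\cos(\pi s/\ell)}
 \ge\frac s{\cosh(2\pi t)+1}.
\end{equation*}
Thus the segment $I'=1/2+iI$ satisfies $\omega(I')\ge c_Is$, where $c_I>0$ does not depend on $s$. Fix $s$ so small that
\begin{equation}\label{eq:kappa}
 \kappa:=\frac\delta4\cdot\frac{\omega(I')}{1-\omega(I')}\ge6s^2.
\end{equation}
The function equal to $\delta/4$ on $I'$ and to $-\kappa$ on $\partial\Sigma\setminus I'$ has $\omega$-integral zero. Its bounded harmonic extension is therefore the real part of an analytic function $h$ on $\Sigma$ with $h(1)=0$. By reflection, $h$ is continuous up to $\partial\Sigma$ except at the endpoints of $I'$. None of these choices depends on $d$.

For each $\theta\in\T^d$ the function
\begin{equation*}
 \Phi_z(\theta)=F(\theta)^z\exp\bigl(dh(z)-dD(z-1)\bigr)
\end{equation*}
is bounded and analytic in $z\in\Sigma$, and $\Phi_1=F$. Hence $F=\int_{\partial\Sigma}\Phi_z\,d\omega(z)$. The integral also converges in $L^2(\T^d)$. Put
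\begin{equation*}
 R=\int_{\operatorname{Re}z=1+s}\Phi_z\,d\omega(z),
 \qquad A=\Pi(F-R),
 \qquad S=(1-\Pi)(F-R).
\end{equation*}
On the right boundary line, \eqref{eq:taylor} and \eqref{eq:kappa} give
\begin{equation*}
 \|\Phi_z\|_1
 =\Bigl(\int_\T P^{1+s}\Bigr)^de^{-\kappa d-Dsd}
 \le e^{-3s^2d}.
\end{equation*}
On the left boundary line we have $\|\Phi_z\|_2=e^{(D/2-\kappa)d}$ for $z\notin I'$. At the interior points of $I'$, \eqref{eq:tail} gives
\begin{equation*}
 \|(1-\Pi)\Phi_z\|_2
 \le e^{(D/2+\delta/4)d}e^{-\delta d/2}
 =e^{(D/2-\delta/4)d}.
\end{equation*}
Since $\omega$ is a probability measure, the lemma follows by integration, with $\eta=\min(3s^2,\delta/4,D/2)$.
\end{proof}

We next prove a single-scale statement, from which the main theorem will follow by taking an infinite product. Let $K_m$ denote the Fej\'er kernel with $\widehat K_m(k)=(1-|k|/m)_+$. We shall repeatedly use the following fact. If $B\ge2$ and $k_1,\ldots,k_d$ are integers with $|k_i|<B$, then
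\begin{equation}\label{eq:digits}
 \sum_{i=1}^dk_iB^{i-1}=0
 \quad\Longrightarrow\quad k_1=\cdots=k_d=0.
\end{equation}
This follows by successive reduction modulo $B$.

\begin{prop}[Single-scale form]\label{prop:scale}
There are an integer $B\ge2$ and constants $c,\sigma\in(0,1/2)$, depending only on $r$, with the following property. For every sufficiently large $d$ and $N=B^d$ there are trigonometric polynomials $f$ and $G\ge0$ on $\T$, of degree less than $N$, such that $\spec f$ is $r$-cubical and
\begin{equation*}
 \widehat f(0)=\widehat G(0)=1,
 \qquad \|f-G\|_1\le N^{-c},
 \qquad \int_\T G^{1-\sigma}\le N^{-c}.
\end{equation*}
\end{prop}

\begin{proof}
Let $\eta$ and $F=A+S+R$ be as in Lemma \ref{lem:decomp}, and put $\sigma=\eta/6$. The functions $P*K_m$ take values in $[1/10,10]$ and converge to $P$ in $L^1$. By \eqref{eq:taylor} and the Weierstrass theorem, we can fix $m\ge2$ and a trigonometric polynomial $Q$ such that
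\begin{equation}\label{eq:Q}
 Q\ge(P*K_m)^{1-\sigma},
 \qquad \int_\T Q\le\exp(-D\sigma+4\sigma^2).
\end{equation}
Choose an integer $B>\max(rm,\deg Q)$, and put
\begin{equation*}
 v=(1,B,\ldots,B^{d-1}),
 \qquad \Omega=\{x\in\Z^d:|x_i|<m\text{ for all }i\}.
\end{equation*}
By \eqref{eq:digits}, the map $x\mapsto x\cdot v$ is injective on $\Omega$, and a subset of $\Omega$ has the same $r$-relations as its image. Also $|x\cdot v|<N$ on $\Omega$.

Choose a prime $q$ with
\begin{equation*}
 e^{(D-\eta)d}\le q\le2e^{(D-\eta)d}.
\end{equation*}
In particular, $q\ge e^{D_0d/2}$. Let $a$ be uniformly distributed in $\{0,\ldots,q-1\}^d$, and put
\begin{equation*}
 \Gamma=\{x\in\Z^d:a\cdot x\equiv0\pmod q\}.
\end{equation*}
The coordinates of the points of $\Omega\cup\Delta_d$ have modulus at most $\max(m,2e^{4\delta d})$. By \eqref{eq:delta}, this is less than $q$ for large $d$. Hence each non-zero point of $\Omega\cup\Delta_d$ belongs to $\Gamma$ with probability $1/q$. It follows that $\Gamma\cap\Delta_d\ne\{0\}$ with probability at most $e^{-D_0d/4}$. Since $\widehat S(0)=0$, we also have
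\begin{equation*}
 \mathbb E\sum_{x\in\Gamma\cap\Omega}|\widehat S(x)|^2
 \le q^{-1}\|S\|_2^2\le e^{-\eta d}.
\end{equation*}
For large $d$, Markov's inequality therefore allows us to fix $a$ so that
\begin{equation}\label{eq:good-code}
 \Gamma\cap\Delta_d=\{0\},
 \qquad \sum_{x\in\Gamma\cap\Omega}|\widehat S(x)|^2\le4e^{-\eta d}.
\end{equation}

For $\psi\in L^1(\T^d)$ and $t\in\T$ define
\begin{align*}
 T\psi(t)
 &=\frac1q\sum_{j=0}^{q-1}\bigl(\psi*K_m^{\otimes d}\bigr)\Bigl(tv+\frac{ja}q\Bigr)\\
 &=\sum_{x\in\Gamma\cap\Omega}\widehat\psi(x)
 \prod_{i=1}^d\widehat K_m(x_i)\;e(t\,x\cdot v).
\end{align*}
The first formula shows that $T$ is a positive operator, and the second that it preserves the integral. Thus $\|T\psi\|_1\le\int T|\psi|=\|\psi\|_1$. Put
\begin{equation*}
 G=TF,
 \qquad f=TA+\widehat R(0).
\end{equation*}
Then $G\ge0$ and $\widehat f(0)=\widehat G(0)=1$. The spectrum of $f$ is contained in the image of $U_d\cap\Gamma\cap\Omega$, a set which contains the origin. By Lemma \ref{lem:code} it is $r$-cubical. Parseval's identity and \eqref{eq:good-code} give
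\begin{equation}\label{eq:error}
 \|f-G\|_1\le\|TS\|_2+2\|R\|_1\le4e^{-\eta d/2}.
\end{equation}

It remains to see that $G$ is concentrated. We have
\begin{equation*}
 G(t)=\frac1q\sum_{j=0}^{q-1}\prod_{i=1}^d(P*K_m)\Bigl(B^{i-1}t+\frac{ja_i}q\Bigr).
\end{equation*}
The function $y\mapsto y^{1-\sigma}$ is subadditive. Using \eqref{eq:Q}, and then \eqref{eq:digits} with $\deg Q<B$, we obtain
\begin{align*}
 \int_\T G^{1-\sigma}
 &\le q^{\sigma-1}\sum_{j=0}^{q-1}\int_\T\prod_{i=1}^dQ\Bigl(B^{i-1}t+\frac{ja_i}q\Bigr)dt\\
 &=q^\sigma\Bigl(\int_\T Q\Bigr)^d
 \le2e^{(-\eta\sigma+4\sigma^2)d}=2e^{-2\sigma^2d}.
\end{align*}
Together with \eqref{eq:error}, this proves the proposition with $c=\sigma^2/\log B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_1$ be a power of $B$, and put
\begin{equation*}
 N_{j+1}=N_j^2,
 \qquad L_j=N_j^2\qquad(j\ge1).
\end{equation*}
We take $N_1>r$ so large that Proposition \ref{prop:scale} applies to every $N_j$, and that
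\begin{equation*}
 2N_j^{-c}\le1,
 \qquad 2N_j+N_j^{2-c}\le N_j^2.
\end{equation*}
Let $f_j$ and $G_j$ be the resulting polynomials. Since $L_{j+1}=N_j^2L_j$, the argument for \eqref{eq:digits} shows that, for finite sums with integer coefficients $|k_j|<N_j^2$,
\begin{equation}\label{eq:digits2}
 \sum_jk_jL_j=0
 \quad\Longrightarrow\quad k_j=0\text{ for every }j.
\end{equation}
In particular, if $H_j$ are trigonometric polynomials of degree less than $N_j^2$, then
\begin{equation}\label{eq:indep}
 \int_\T\prod_{j=1}^nH_j(L_jt)\,dt=\prod_{j=1}^n\int_\T H_j.
\end{equation}

We first construct a complex measure. The de la Vall\'ee Poussin kernel $2K_{2N_j}-K_{N_j}$ reproduces $f_j-G_j$. Hence
\begin{equation*}
 |f_j|\le W_j:=G_j+|f_j-G_j|*(2K_{2N_j}+K_{N_j}).
\end{equation*}
The polynomial $W_j$ has degree less than $2N_j$, and $1\le\int W_j\le1+3N_j^{-c}$. By \eqref{eq:indep}, the products
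\begin{equation*}
 \nu_n(t)=\prod_{j=1}^nf_j(L_jt)
\end{equation*}
satisfy $\|\nu_n\|_1\le C_1:=\prod_j(1+3N_j^{-c})<\infty$. By \eqref{eq:digits2}, an integer has at most one representation as a finite sum $\sum_jk_jL_j$ with $k_j\in\spec f_j$. Since $\widehat f_j(0)=1$, each Fourier coefficient of $\nu_n$ is eventually constant. Thus $\nu_n$ converges weak-$*$ to a measure $\nu$ with
\begin{equation}\label{eq:coeff}
 \widehat\nu\Bigl(\sum_jk_jL_j\Bigr)=\prod_j\widehat f_j(k_j)
 \qquad(k_j\in\spec f_j),
\end{equation}
and all other coefficients of $\nu$ vanish. In particular, $\widehat\nu(0)=1$.

The spectrum of $\nu$ is $r$-cubical. Indeed, let $X\subset\spec\nu$ have at most $r$ elements, and write $k_j(z)$ for the digits of $z\in X$. If $(a_z)$ is an $r$-relation on $X$, then $|\sum_za_zk_j(z)|<N_j^2$, so these sums vanish by \eqref{eq:digits2}. Adding the $a_z$ over the fibres of $k_j$ therefore gives an $r$-relation on $k_j(X)$. Consequently $\varphi\circ k_j$ is admissible on $X$ whenever $\varphi$ is admissible on $k_j(X)$. Distinct points differ in some digit, and each $\spec f_j$ is $r$-cubical, so these maps separate the points of $X$.

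Next we estimate the coefficients. If $k\ne0$, every admissible map on $\{-k,0,k\}$ is constant. Hence $k$ and $-k$ cannot both belong to $\spec f_j$. As $G_j$ is real, for non-zero $k\in\spec f_j$ we get
\begin{equation*}
 |\widehat f_j(k)|\le|\widehat G_j(-k)|+N_j^{-c}\le2N_j^{-c}\le1.
\end{equation*}
If the last non-zero digit of $n\in\spec\nu$ has index $j$, then $|n|\le2N_j^3$. Thus \eqref{eq:coeff} gives
\begin{equation}\label{eq:decay}
 \widehat\nu(n)=O(|n|^{-c/3}).
\end{equation}

We turn to the dimension. Put
\begin{equation*}
 E_j=\{t:G_j(L_jt)\ge N_j^c\},
 \qquad Y_j=\Bigl(1-\frac{G_j}{2N_j}\Bigr)^{\lfloor N_j^{1-c}\rfloor}.
\end{equation*}
Since $0\le G_j\le2N_j$, we have
\begin{equation*}
 0\le Y_j\le\exp\Bigl(-\frac{G_j}{4N_j^c}\Bigr).
\end{equation*}
Bernoulli's inequality shows that $Y_j\ge1/2$ wherever $G_j<N_j^c$. Using $y^\sigma e^{-y}\le1$ and $\sigma<1/2$, we find
\begin{equation*}
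 \int_\T W_jY_j
 \le(4N_j^c)^\sigma\int_\T G_j^{1-\sigma}+3N_j^{-c}
 \le5N_j^{-c/2}.
\end{equation*}
The polynomial $W_jY_j$ has degree less than $N_j^2$. Lower semicontinuity of the total variation and \eqref{eq:indep} now give
\begin{equation*}
 |\nu|(\T\setminus E_j)
 \le2\liminf_{n\to\infty}\int_\T Y_j(L_jt)|\nu_n(t)|\,dt
 \le10C_1N_j^{-c/2}.
\end{equation*}
The right-hand side is summable. Hence $\nu$ is carried by the union of the compact sets $E^{(n)}=\bigcap_{j\ge n}E_j$.

Divide $\T$ into $N_j$ arcs $J$ of equal length. Bernstein's inequality in $L^1$ \citep[Chapter X]{Zygmund} gives
\begin{equation*}
 \sum_J\sup_JG_j\le N_j\|G_j\|_1+\|G_j'\|_1\le(1+2\pi)N_j.
\end{equation*}
At most $8N_j^{1-c}$ of these arcs meet $\{G_j\ge N_j^c\}$. Therefore $E_j$ is covered by at most $8N_j^{3-c}$ arcs of length $N_j^{-3}$. If $j\ge n$ and $N_j^{-6}<\rho\le N_j^{-3}$, it follows that $E^{(n)}$ is covered by at most
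\begin{equation*}
 16N_j^{-c}\rho^{-1}\le16\rho^{c/6-1}
\end{equation*}
arcs of length $\rho$. These ranges contain all small $\rho$, because $N_j^{-6}=N_{j+1}^{-3}$. We conclude that $\udimM E^{(n)}\le1-c/6$ for every $n$, and so
\begin{equation}\label{eq:dim}
 \dimP\nu\le1-c/6.
\end{equation}

Finally, put $d\mu(t)=2\operatorname{Re}\bigl(e(t)\,d\nu(t)\bigr)$. Then $\mu$ is real, $\widehat\mu(1)=1$, and \eqref{eq:decay} and \eqref{eq:dim} hold for $\mu$. Since $\spec\nu\subset L_1\Z$, each $z\in\spec\mu$ has a unique representation
\begin{equation*}
 z=\epsilon(z)\bigl(1+\lambda(z)\bigr),
 \qquad \epsilon(z)=\pm1,
 \quad \lambda(z)\in\spec\nu.
\end{equation*}
Let $X\subset\spec\mu$ have at most $r$ elements, and let $(a_z)$ be an $r$-relation on $X$. Reduction modulo $L_1>r$ gives $\sum_za_z\epsilon(z)=0$. Hence the $a_z$ add up to zero on each of the two sign classes, and the indicator of either class is admissible. Moreover, adding the numbers $a_z\epsilon(z)$ over the fibres of $\lambda$ gives an $r$-relation on $\lambda(X)$. If $\varphi$ is admissible on $\lambda(X)$, it follows that the map
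\begin{equation*}
 z\longmapsto
 \begin{cases}
 \varphi(\lambda(z)),&\epsilon(z)=1,\\
 1-\varphi(\lambda(z)),&\epsilon(z)=-1,
 \end{cases}
\end{equation*}
is admissible on $X$. These maps separate points with the same sign, and the indicators separate points with different signs. Thus $\spec\mu$ is $r$-cubical, and the theorem holds with $\varepsilon=c/6$.
\end{proof}

\begin{rem}[Almost positive examples]\label{rem:almost}
The complex measure $\nu$ satisfies $\widehat\nu(0)=1$ and $\|\nu\|\le C_1$, and $C_1\to1$ as $N_1\to\infty$. It can therefore be chosen arbitrarily close to a probability measure in total variation, with no loss in \eqref{eq:dim}. The construction gives no pointwise control of $f-G$, and so it does not produce a positive measure.
\end{rem}

\section{Arithmetic applications}\label{sec:applications}
We now deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:ap}]
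Apply Theorem \ref{thm:main} with $r=4$. If $x,y,z$ are distinct and $x+z=2y$, then $(1,-2,1)$ is a $4$-relation on $\{x,y,z\}$. An admissible map satisfies $\varphi(x)+\varphi(z)=2\varphi(y)$ and takes values in $\{0,1\}$, so it is constant. Such a triple cannot lie in a $4$-cubical set.
\end{proof}

The next lemma is a form of Rudin's $\Lambda(4)$ criterion \citep{Rudin}. We recall the argument because the four points are required to be distinct.

\begin{lem}[Parallelograms]\label{lem:parallelogram}
If $\mu$ is not absolutely continuous, then $\spec\mu$ contains four distinct integers of the form $n$, $n+u$, $n+v$, $n+u+v$.
\end{lem}

\begin{proof}
Suppose not. Then every $u\ne0$ has at most two representations as a difference of elements of $\spec\mu$, since among three distinct pairs $\{n,n+u\}$ two are disjoint. Let $p$ be a trigonometric polynomial with spectrum in $\spec\mu$. The Cauchy--Schwarz inequality, applied to the non-zero Fourier coefficients of $|p|^2$, gives $\|p\|_4^4\le3\|p\|_2^4$. By H\"older's inequality, $\|p\|_2\le\sqrt3\|p\|_1$. Taking $p=\mu*K_m$ and letting $m\to\infty$, we see that $\mu$ has a density in $L^2$.
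\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Clearly (i) implies (ii). Assume (iii), and let $I,J$ be balanced sets such that $I\cap J$ is not balanced. With $n,u,v$ as in Lemma \ref{lem:parallelogram}, put
\begin{equation*}
 x_i=n+u\chi_I(i)+v\chi_J(i).
\end{equation*}
This is a solution in $\spec\mu$. Its level set at $n+u+v$ is $I\cap J$, so it is non-trivial. Hence (i) holds.

Now suppose that (iii) fails. The whole index set is balanced, and so is the complement of a balanced set. The balanced sets therefore form a Boolean algebra. Choose $r\ge\max(4,k)$ at least as large as the $\ell^1$ norm of each row of $\mathbf M$, and let $\mu$ be given by Theorem \ref{thm:main}. Let $x$ be a solution in $\spec\mu$, and put $X=\{x_1,\ldots,x_k\}$. After the entries corresponding to equal $x_i$ have been added, each row of $\mathbf M$ is an $r$-relation on $X$. Thus $\{i:\varphi(x_i)=1\}$ is balanced for every admissible $\varphi$. Since the admissible maps separate the points of $X$, each level set of $x$ is an intersection of such sets and their complements. Hence $x$ is trivial, and (ii) fails. The same $r$ can be used for finitely many systems, which proves the last assertion.
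\end{proof}

\begin{rem}
The restriction to finite families is necessary. Any three integers $x<y<z$ satisfy an equation $ax+bz=(a+b)y$ with positive integers $a,b$, and every such equation fails (iii).
\end{rem}

\section{Two lower bounds for the dimension}\label{sec:lower}
The estimates in this section show that a sufficiently large drop of dimension does force progressions. We write $\check\mu$ for the image of $\mu$ under $t\mapsto-t$.

\subsection{Complex measures}
The first argument uses only the progressions with one fixed middle term.

\begin{prop}[Carriers of progression-free measures]\label{prop:complex}
Let $\mu$ be a non-zero complex measure whose spectrum contains no non-constant three-term progression. If $E$ is a Borel set with $\ldimM E<1/2$, then
\begin{equation}\label{eq:complex}
 |\mu|(E)^2\le\|\mu\|^2-\sup_n|\widehat\mu(n)|^2.
\end{equation}
In particular, $\dimP\mu\ge1/2$.
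\end{prop}

\begin{proof}
Passing to the closure, we may assume that $E$ is compact. If $E$ is covered by $M$ arcs of length $\rho$, then $E-E$ is covered by $M^2$ arcs of length $2\rho$. Hence $E-E$ has Lebesgue measure zero.

Fix $n\in\spec\mu$ and put $d\nu(t)=e(-nt)\,d\mu(t)$. By assumption, $\widehat\nu(k)\widehat\nu(-k)=0$ for $k\ne0$. Thus $\nu*\check\nu$ is $\widehat\mu(n)^2$ times Lebesgue measure, and
\begin{align*}
 |\widehat\mu(n)|^2
 &=|\nu*\check\nu|\bigl(\T\setminus(E-E)\bigr)\\
 &\le(|\mu|\otimes|\mu|)\bigl(\T^2\setminus(E\times E)\bigr)
 =\|\mu\|^2-|\mu|(E)^2.
\end{align*}
This proves \eqref{eq:complex}. If $\dimP\mu<1/2$, then $\mu$ is carried by countably many compact sets of upper Minkowski dimension less than $1/2$. Their finite unions have the same property, and their masses tend to $\|\mu\|$. This contradicts \eqref{eq:complex}.
\end{proof}

\subsection{Positive measures}
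The spectrum of a non-zero positive measure is symmetric and contains zero, so progressions centred at zero have to be allowed. We use Ayoush's trilinear counting argument \citep{Ayoush} twice. The additional step is to apply it first to the autocorrelation of the measure.

\begin{prop}[A Frostman estimate]\label{prop:positive}
Let $\mu$ be a probability measure on $\T$. Suppose that $x,y,z\in\spec\mu$ and $x+z=2y$ imply $x=z$ or $y=0$. Then
\begin{equation*}
 \mu(J)\le C|J|^{1/2}
\end{equation*}
for every arc $J$, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
If $p\ge0$ is a trigonometric polynomial with integral one and with spectrum in $\spec\mu$, then $|\widehat p|\le1$ and
\begin{equation}\label{eq:trilinear}
 \int_\T p(t)^2p(-2t)\,dt
 =\sum_{x+z=2y}\widehat p(x)\widehat p(z)\widehat p(y)
 \le2\|p\|_2^2.
\end{equation}
Put $p_1=\mu*K_N$, $p_2=p_1*\check p_1$, and $H=\|p_1\|_2^2$. The coefficients $\widehat p_2=|\widehat p_1|^2$ lie in $[0,1]$ and add up to $H$. Therefore $\|p_2\|_2^2\le H$, and $p_2(t)\ge H/2$ for $|t|\le1/(6N)$. Applying \eqref{eq:trilinear} to $p_2$, we obtain $H^3/(48N)\le2H$, that is, $H^2\le96N$.

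Let $J=[-1/(6N),1/(6N)]$. Since $K_N(t)\ge4N/\pi^2$ for $|t|\le1/(2N)$, we have $p_1\ge4N\mu(J)/\pi^2$ on $J$. Applying \eqref{eq:trilinear} to $p_1$ gives
\begin{equation*}
 \frac1{6N}\Bigl(\frac{4N\mu(J)}{\pi^2}\Bigr)^3\le2H\le2\sqrt{96N}.
\end{equation*}
Hence $\mu(J)\le CN^{-1/2}$. Translation does not change the spectrum, so the estimate holds for all arcs.
\end{proof}

\section{Open problems}
\begin{enumerate}
\item What is the infimum of $\dimP\mu$ over the non-zero measures with progression-free spectrum? By Corollary \ref{cor:ap} and Proposition \ref{prop:complex}, it belongs to $[1/2,1)$.
\item Can a non-zero complex measure with progression-free spectrum be carried by a set of Hausdorff dimension less than $1/2$?
\item Is there a probability measure of dimension less than one which satisfies the hypothesis of Proposition \ref{prop:positive}? Compare Remark \ref{rem:almost}.
\item Which translation-invariant systems have a solution with pairwise distinct entries in the spectrum of every non-zero measure of dimension less than one?
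\end{enumerate}

\end{document}
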